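# Which forcings give finite-dimensional uniform attractors?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Langa and Moura proved that a uniform attractor has finite box-counting dimension if the symbol converges exponentially to finite-dimensional limit sets. We prove a smaller bound under weaker hypotheses, which allow any polynomial rate. For reaction–diffusion equations we show that polynomial convergence is the exact threshold, and we find the optimal dependence of the dimension on the rate. Our main result is a necessary and sufficient condition: a bounded forcing gives a finite-dimensional uniform attractor for every dissipative reaction–diffusion system with Lipschitz nonlinearity if and only if its translates have finite dimension in an explicit weak metric.

## 1. Known and new results

For a subset $E$ of a pseudometric space, let $\mathcal N(E,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $E$. Put
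$$\dim E=\limsup_{\varepsilon\to0}\frac{\log \mathcal N(E,\varepsilon)}{\log(1/\varepsilon)}.$$
Counting $\varepsilon$-separated points gives the same number. The letters $c,C$ denote positive constants that may change from line to line.

### 1.1 Previous results

Let $X$ be a Banach space and $(\Xi,d)$ a metric space with a group $\theta_t$ of continuous maps. Let $\Sigma$ be the closure of an orbit $\{\theta_tg\}$. Let $U_\sigma(t,s)$, $\sigma\in\Sigma$, be evolution processes of continuous maps of $X$, with $U_{\theta_h\sigma}(t,s)=U_\sigma(t+h,s+h)$. Assume there is a closed bounded uniformly absorbing set $\mathcal B$, and fix $\tau>0$ such that $U_\sigma(t,0)\mathcal B\subset\mathcal B$ for $t\ge\tau$. The uniform attractor $\mathcal A_\Sigma$ is the compact set that is smallest among closed sets attracting bounded sets uniformly in $\sigma$.

Carvalho, Langa and Moura [1] assume the following, for $x,y\in\mathcal B$ and $\sigma,\sigma'\in\Sigma$.

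- **(H1), (H2)** A Banach space $Y$ embeds compactly in $X$, and $\|U_\sigma(t,0)x-U_\sigma(t,0)y\|_Y\le\kappa(t)\|x-y\|$ for $t>0$.
- **(H3)** On bounded time intervals, $\|U_\sigma(t,0)x-U_\sigma(t',0)y\|\le C(\|x-y\|^\gamma+|t-t'|^\vartheta)$, with $\gamma,\vartheta\in(0,1]$.
- **(H4)** $d(\theta_t\xi,\theta_t\xi')\le Pe^{\zeta t}d(\xi,\xi')$ for $t\ge0$ and $\xi,\xi'\in\Xi$, with $P\ge1$ and $\zeta>0$.
- **(H5)** $\|U_\sigma(t,0)x-U_{\sigma'}(t,0)x\|\le Ce^{\beta t}d(\sigma,\sigma')$ for $t\ge1$, with $\beta>0$.

They also assume that $\theta_tg$ converges *exponentially*, as $t\to\pm\infty$, to compact invariant sets $\Sigma_\pm$ with $d_0=\max\dim\Sigma_\pm<\infty$. Their main theorem states that
$$\dim\mathcal A_\Sigma\le\frac1\vartheta+\frac1\gamma\log_2\mathcal N_0+\Big(1+\frac{(\beta+\zeta)\tau}{\log2}\Big)d_0.\tag{1}$$
Here $\mathcal N_0$ is the number of $X$-balls of radius $1/(4\kappa(\tau))$ needed to cover the unit ball of $Y$.

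The case $\dim\Sigma<\infty$ was treated in [3]. Chepyzhov and Vishik [2] bound the $\varepsilon$-entropy of the attractor by $C\log(1/\varepsilon)$ plus the entropy of the hull on time windows of length $C\log(1/\varepsilon)$. Efendiev, Miranville and Zelik [4] do the same for exponential attractors. Zelik [9] points out that exponentially weighted metrics on the hull are therefore the natural ones.

For wave and Navier–Stokes equations, Xiong, Kostianko, Sun and Zelik [7] show that a mollified hull suffices, and obtain finite-dimensional attractors for some forces that are not translation-compact. Xiong and Sun [8] use a weak metric on the hull.

These results give sufficient conditions. Infinite-dimensional examples are classical [2], but I know of no previous converse that applies to an arbitrary forcing.

### 1.2 The abstract theorem

We replace (H1)–(H3) and (H5) by the following. There are $T\ge\tau$, $\lambda,L>0$, $D\ge0$ and $\vartheta\in(0,1]$ such that, for $\sigma,\sigma'\in\Sigma$ and $x\in\mathcal B$:

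- **(C)** If $E\subset\mathcal B$ has diameter at most $r$, then $\mathcal N(U_\sigma(T,0)E,\,e^{-\lambda T}r)\le e^{\lambda TD}$.
- **(L)** $\|U_\sigma(T,0)x-U_{\sigma'}(T,0)x\|\le L\,d(\sigma,\sigma')$.
- **(T)** $\|U_\sigma(h,0)x-x\|\le Lh^\vartheta$ for $0\le h\le1$.

**Theorem A.** *Assume (C), (L) and (T). Let $\Sigma_0\subset\Xi$ be any set with $d_0=\dim\Sigma_0<\infty$. Suppose that, for some $p\ge0$, the set*
$$\{t:\operatorname{dist}(\theta_tg,\Sigma_0)>\varepsilon\}$$
*can be covered by $O(\varepsilon^{-p})$ unit intervals as $\varepsilon\to0$. Assume one of the following:*

- *(H4) holds, and $q=1+\zeta/\lambda$;*
- *(H4) holds with $\theta_{-t}$ in place of $\theta_t$, and $q=\max\{1,\zeta/\lambda\}$.*

*Then $\mathcal A_\Sigma$ exists and*
$$\dim\mathcal A_\Sigma\le D+\max\{qd_0,\ qp+1/\vartheta\}.\tag{2}$$
*The same bound holds for a compact set $\mathcal M\supset\mathcal A_\Sigma$ that attracts bounded sets uniformly at rate $O(te^{-\lambda t})$.*

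The hypotheses of [1] imply ours with $\lambda=(\log2)/\tau$ and $D=\log_2\mathcal N_0$ (see Section 2). Convergence at rate $|t|^{-r}$ gives $p=1/r$, and exponential convergence allows every $p>0$. So, under exactly the assumptions of (1),
$$\dim\mathcal A_\Sigma\le\log_2\mathcal N_0+\max\Big\{\frac1\vartheta,\ \Big(1+\frac{\zeta\tau}{\log2}\Big)d_0\Big\}.$$
The constants $\beta$ and $\gamma$ have disappeared, and a sum has become a maximum.

The Fréchet metric used in [1] satisfies (H4) in both time directions with $\zeta=\log2$. For that metric, $q=1$ as soon as $\lambda\ge\log 2$.

### 1.3 A necessary and sufficient condition

Let $\Omega\subset\mathbb R^N$ be a bounded connected domain with smooth boundary, and let $H=L^2(\Omega)$. Let $A=-\Delta$ with Dirichlet conditions. Its eigenvalues are $\mu_1<\mu_2\le\cdots$, with orthonormal eigenfunctions $e_j$ and $e_1>0$. For $g\in L^\infty(\mathbb R;H)$ consider
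$$\partial_tu=\Delta u+f(x,u)+(g(t),0,\dots,0),\qquad u|_{\partial\Omega}=0,\qquad u(t)\in H^m.\tag{3}$$
Call $f:\overline\Omega\times\mathbb R^m\to\mathbb R^m$ *admissible* if it is continuous, is Lipschitz in $u$ with a constant $\Lambda>0$, and satisfies $f(x,u)\cdot u\le\mu|u|^2+C$ for some $\mu<\mu_1$. The application in [1] is likewise reduced to globally Lipschitz $f$. Put
$$D_f=6m\,\#\{j:\mu_j<12\Lambda\}.$$

The energy inequality gives a positively invariant absorbing ball, and parabolic smoothing gives a compact absorbing set. So there is a smallest closed set $\mathcal A(f,g)$ that attracts bounded sets uniformly in the initial time, and it is compact. It equals $\mathcal A_\Sigma$ when $g$ has compact hull in $C(\mathbb R;H)$. By the attraction property, it contains $u(t)$ whenever $u$ is a bounded solution on $(-\infty,t]$.

Define a pseudometric on $\mathbb R$ by
$$d_g(t,t')=\sup_{s\le0}e^{\mu_1s/2}\Big\|A^{-1}\int_s^0\big(g(t+r)-g(t'+r)\big)\,dr\Big\|.$$
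We say that $g$ has **finite complexity** if $\dim(\mathbb R,d_g)<\infty$.

We test this condition on a family of three-component systems. Fix $b\in C_c^\infty(\mathbb R)$ with $b(v)=(\mu_1+1)v$ for $|v|\le\max e_1$. Fix $R$ such that $\overline\Omega\times[0,\max e_1]\subset(-R,R)^{N+1}$. Let $\mathcal F$ be the Fréchet space of smooth real functions on $\mathbb R^{N+1}$ that are $2R$-periodic in each variable. For $h\in\mathcal F$ consider
$$\begin{aligned}\partial_tu&=\Delta u+g(t),\\ \partial_tv&=\Delta v+b(v),\\ \partial_tw&=\Delta w+h(x,v)\arctan u.\end{aligned}\tag{4}$$
The nonlinearity is bounded together with all its derivatives, so it is admissible.

**Theorem B.** *For $g\in L^\infty(\mathbb R;H)$ the following are equivalent.*

*(i) $g$ has finite complexity.*

*(ii) $\dim\mathcal A(f,g)<\infty$ for every $m$ and every admissible $f$.*

*(iii) The uniform attractor of (4) is finite-dimensional for a non-meagre set of $h\in\mathcal F$.*

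The implication (i)⇒(ii) follows the line of [2,7,8]. The main new point is the converse: **every** forcing that fails (i) produces an infinite-dimensional attractor for a generic system (4).

*Example 1.* On each interval $[n,n+1)$, let $g$ be a translate of one of finitely many bounded pulses, chosen in any order. Up to $d_g$-distance $C\varepsilon$, a time $t$ is determined by its fractional part to accuracy $\varepsilon$ and by the last $O(\log(1/\varepsilon))$ pulses. So (i) holds. The pulses may have infinite-dimensional range, so even the limit sets of $\theta_tg$ may be infinite-dimensional in the metric of [1].

*Example 2.* Let $g(t)=\sum_ja_j\cos(\omega_jt)\,e_1$, where the $a_j\ne0$ are absolutely summable and the $\omega_j$ are rationally independent. The completion of $(\mathbb R,d_g)$ is homeomorphic to an infinite-dimensional torus, so (i) fails. Yet the attractor of the heat equation is a segment. Thus the converse must range over a class of equations. I do not know whether scalar equations alone suffice.

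### 1.4 The optimal rate

Call a function *$k$-quasiperiodic* if it equals $G(\omega t)$ with $\omega\in\mathbb R^k$ and $G:\mathbb T^k\to H$ Lipschitz. For $k=0$ this means constant. Say that $g$ is of *type $(k,\rho)$* if there are $k$-quasiperiodic $g_\pm$ with
$$\|g(t)-g_\pm(t)\|=O(\rho(|t|))\quad\text{as }t\to\pm\infty.$$
The application in [1] has exponential $\rho$. Put
$$\Gamma(0,r)=\max\{1,1/r\},\qquad \Gamma(k,r)=\max\{k,1+1/r\}\quad(k\ge1).$$

**Theorem C.** *Let $f$ be admissible.*

*(a) If $g$ is of type $(k,t^{-r})$ with $r>0$, then $\dim\mathcal A(f,g)\le D_f+\Gamma(k,r)$.*

*(b) Let $m=1$. For all $k\ge0$ and $r>0$, some $g$ of type $(k,t^{-r})$ has $\dim\mathcal A(f,g)\ge\Gamma(k,r)$. In particular, the bound in (a) is attained whenever $\Lambda\le\mu_1/12$.*

*(c) Let $m=1$. Let $\rho>0$ decrease to zero, and suppose that it is not $O(t^{-r})$ for any $r>0$. Then some $g$ of type $(0,\rho)$ has $\dim\mathcal A(f,g)=\infty$.*

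*In (b) and (c), $g$ has compact hull in $C(\mathbb R;H)$.*

Thus, for each admissible scalar equation, a convergence rate guarantees finite dimension if and only if it is at least polynomial.

## 2. Proof of Theorem A

We use the iterated covering method of [2,4]. Nearby symbols are compared one step at a time, which is what removes $\beta$.

Let $U(t,s)$ be a single process. Let $\mathcal B$ be a bounded set that absorbs bounded sets uniformly in the initial time, with $U(t,s)\mathcal B\subset\mathcal B$ for $t-s\ge T$. Put $S_t=U(t+T,t)$, $\nu=e^{-\lambda T}$ and
$$d_U(t,t')=\sup_{i\ge1}\nu^i\sup_{x\in\mathcal B}\|S_{t-iT}x-S_{t'-iT}x\|.$$

**Proposition 1.** *Suppose every $S_t$ has the covering property (C). Suppose that, for small $\varepsilon$, there are at most $\varepsilon^{-\delta-o(1)}$ sets $I\subset\mathbb R$ of $d_U$-diameter at most $C\varepsilon$ such that one of the following holds.*

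*(a) The sets $I$ cover $\mathbb R$.*

*(b) The sets $I+[0,\varepsilon^{1/\vartheta}]$ cover $\mathbb R$, and $\|U(t+h,t)x-x\|\le Lh^\vartheta$ for all $t$, $x\in\mathcal B$ and $h\in[0,1]$.*

*Then $U$ has a compact attractor $\mathcal A$, uniform in the initial time. It is contained in a compact set $\mathcal M$ with $\dim\mathcal M\le D+\delta$ that attracts bounded sets uniformly at rate $O(te^{-\lambda t})$.*

*Proof.* The sets $K_n=\bigcup_tU(t,t-nT)\mathcal B$ decrease with $n$. Fix a large $n$ and put $\varepsilon=\nu^n$. For one of the sets $I$, choose $t_0\in I$ and define
$$E_j=\bigcup_{t\in I}U(t-(n-j)T,\,t-nT)\mathcal B\subset\mathcal B,\qquad 0\le j\le n.$$
Every point of $E_{j+1}$ has the form $S_{t-(n-j)T}x$ with $t\in I$ and $x\in E_j$. By the definition of $d_U$, it lies within $C\nu^j$ of $S_{t_0-(n-j)T}x$. Property (C) for this last map gives
$$\mathcal N(E_{j+1},\,\nu r+2C\nu^j)\le\nu^{-D}\mathcal N(E_j,r).$$
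Starting from $E_0=\mathcal B$, induction gives $\mathcal N(E_n,Cn\nu^n)\le\nu^{-nD}$.

Every real number is $t+h$ with $t$ in some $I$, where $h=0$ in case (a), and $0\le h\le\varepsilon^{1/\vartheta}\le T$ in case (b). We have
$$U(t+h,\,t+h-(n+2)T)\mathcal B\subset U(t+h,t)E_n,$$
and the right side lies within $C\varepsilon$ of $E_n$. Summing over the sets $I$,
$$\mathcal N(K_{n+2},Cn\nu^n)\le\nu^{-n(D+\delta+o(1))}.\tag{5}$$

By (5), every sequence $x_n\in\overline{K_n}$ has a convergent subsequence. Hence $\mathcal A=\bigcap_n\overline{K_n}$ is nonempty and compact, and it attracts the sets $K_n$, and so all bounded sets. Any closed uniformly attracting set attracts the $K_n$, so it contains $\mathcal A$.

For each large $n$ choose a $Cn\nu^n$-net $V_n\subset K_{n+2}$ with cardinality bounded as in (5). The set $\mathcal M=\mathcal A\cup\bigcup_nV_n$ is compact and attracts at the stated rate. Since $\mathcal M\subset\overline{K_{n+2}}\cup\bigcup_{j<n}V_j$, estimate (5) gives $\dim\mathcal M\le D+\delta$. ∎

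**Proof of Theorem A.** Replace $d$ by $\min\{1,d\}$. This preserves the hypotheses, after enlarging $L$, because $\mathcal B$ is bounded. For $U=U_g$, property (L) gives
$$d_U(t,t')\le L\sup_{s\ge0}e^{-\lambda s}d(\theta_{t-s}g,\theta_{t'-s}g).$$
We claim that there is $s_\varepsilon\ge0$ such that
$$d(\theta_{t-s_\varepsilon}g,\theta_{t'-s_\varepsilon}g)\le5\varepsilon^q\quad\Longrightarrow\quad d_U(t,t')\le C\varepsilon.\tag{6}$$

Under (H4), take $s_\varepsilon=\lambda^{-1}\log(1/\varepsilon)$. Terms of the supremum with $s\ge s_\varepsilon$ are at most $\varepsilon$. The others are at most $5Pe^{\zeta s_\varepsilon}\varepsilon^q=5P\varepsilon$.

Under the reversed form of (H4), take $s_\varepsilon=0$. Since $\min\{1,a\}\le a^{1/q}$, every term is at most $e^{-\lambda s}(5Pe^{\zeta s}\varepsilon^q)^{1/q}\le C\varepsilon$. This proves (6).

Cover $\Sigma_0$ by at most $\varepsilon^{-qd_0-o(1)}$ sets of diameter at most $\varepsilon^q$. For each of them, let $I$ consist of the times $t$ for which $\theta_{t-s_\varepsilon}g$ is within $2\varepsilon^q$ of that set. By (6), $I$ has $d_U$-diameter at most $C\varepsilon$.

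The remaining times satisfy $\operatorname{dist}(\theta_{t-s_\varepsilon}g,\Sigma_0)>\varepsilon^q$. They are covered by $O(\varepsilon^{-qp-1/\vartheta})$ intervals $\{t_i\}+[0,\varepsilon^{1/\vartheta}]$. Add the singletons $\{t_i\}$ to the family of sets $I$. Proposition 1(b) then gives the bound (2) for $\mathcal A$ and $\mathcal M$.

Finally, (L) and induction show that $\sigma\mapsto U_\sigma(nT,0)x$ is continuous for $x\in\mathcal B$. So $U_\sigma(nT,0)\mathcal B\subset\overline{K_n}$ for all $\sigma\in\Sigma$. The attraction is therefore uniform over $\Sigma$, and $\mathcal A=\mathcal A_\Sigma$. ∎

**The hypotheses of [1] imply ours.** By (H1) and (H2), $U_\sigma(\tau,0)$ maps a subset of $\mathcal B$ of diameter $r$ into a $Y$-ball of radius $\kappa(\tau)r$. That ball is covered by $\mathcal N_0$ sets of $X$-diameter at most $r/2$. Iterate up to a multiple $T\ge1$ of $\tau$. This gives (C) with $\lambda=(\log2)/\tau$ and $D=\log_2\mathcal N_0$. Finer covers give (C) for any $\lambda$, with a suitable $D$. Conditions (L) and (T) are special cases of (H5) and (H3).

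## 3. Sufficiency in Theorem B

Let
$$z(t)=\int_{-\infty}^te^{-A(t-s)}g(s)\,ds$$
be the bounded solution of the forced heat equation. For $0<\alpha<1$ we have the standard bounds $\|A^\alpha e^{-At}\|\le Ct^{-\alpha}e^{-\mu_1t/2}$ and $\|(e^{-Ah}-1)A^{-\alpha}\|\le h^\alpha$. They give
$$\|A^\alpha z(t)\|\le C_\alpha,\qquad\|z(t)-z(t')\|\le C_\alpha|t-t'|^\alpha.\tag{7}$$
Define the histories $z_t(s)=z(t+s)$ for $s\le0$, and put
$$\|y\|_\lambda=\sup_{s\le0}e^{\lambda s}\|y(s)\|,\qquad\delta_\lambda(g)=\dim\big(\{z_t:t\in\mathbb R\},\|\cdot\|_\lambda\big).$$

**Lemma 2.** *For each $\lambda>0$, $g$ has finite complexity if and only if $\delta_\lambda(g)<\infty$.*

*Proof.* For $\lambda<\lambda'$ and uniformly bounded $y$, we have $\|y\|_{\lambda'}\le\|y\|_\lambda\le C\|y\|_{\lambda'}^{\lambda/\lambda'}$. So it suffices to treat $\lambda=\mu_1/2$.

Put $y=z_t-z_{t'}$ and $F(s)=\int_0^s(g(t+r)-g(t'+r))\,dr$. Then $y'+Ay=F'$. Integrating this equation, and integrating by parts in Duhamel's formula, we obtain
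$$A^{-1}F(s)=A^{-1}(y(s)-y(0))+\int_0^sy(r)\,dr,$$
$$A^{-2}y(s)=A^{-2}F(s)-\int_{-\infty}^se^{-A(s-r)}A^{-1}F(r)\,dr.$$
The first identity gives $d_g(t,t')\le C\|y\|_\lambda$. The second gives $\|A^{-2}y\|_\lambda\le Cd_g(t,t')$.

The interpolation inequality $\|\xi\|\le\|A^{-2}\xi\|^{1/5}\|A^{1/2}\xi\|^{4/5}$ and (7) now give $\|y\|_\lambda\le Cd_g(t,t')^{1/5}$. So the two pseudometrics are Hölder equivalent. ∎

The implication (i)⇒(ii) follows from Lemma 2 and the next bound.

**Proposition 3.** *For admissible $f$, $\ \dim\mathcal A(f,g)\le D_f+\delta_{\Lambda\log2}(g)$.*

*Proof.* Let $\mathcal B$ be a positively invariant absorbing ball. Take $T=1/\Lambda$ and $\lambda=\Lambda\log2$, so that $\nu=1/2$. Let $\Pi$ be the spectral projection in $H^m$ for the eigenvalues below $12\Lambda$. Its rank is $D_f/6$.

The difference $y$ of two solutions satisfies $\|y(s)\|\le e\|y(0)\|$ for elapsed times $s\le T$. Duhamel's formula then gives
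$$\|(1-\Pi)y(T)\|\le(e^{-12}+e/12)\|y(0)\|\le\tfrac14\|y(0)\|.$$
If $\operatorname{diam}E\le r$, then $\Pi S_tE$ lies in a Euclidean ball of radius $er$. This ball is covered by at most $(1+16e)^{D_f/6}\le2^{D_f}$ balls of radius $r/8$. The corresponding pieces of $S_tE$ have diameter at most $r/2$. So (C) holds with $D=D_f$.

Next,
$$\int_0^se^{-A(s-r)}g(t+r)\,dr=z(t+s)-e^{-As}z(t).$$
Gronwall's inequality therefore gives
$$\|S_tx-S_{t'}x\|\le C\sup_{0\le s\le T}\|z(t+s)-z(t'+s)\|.$$
Hence $d_U(t,t')\le C\|z_t-z_{t'}\|_\lambda$, and Proposition 1(a) applies. ∎

The implication (ii)⇒(iii) holds because $\mathcal F$ is a Baire space.

## 4. Necessity in Theorem B

Assume that $g$ does not have finite complexity. We show that the attractor of (4) is infinite-dimensional for a residual set of $h$.

The component $v$ serves as a clock, so that $h(x,v)$ acts as a test function of space and past time. The component $w$ records the result of testing the history of $u$. A random perturbation of $h$ then keeps many histories apart. The last step uses the random projection idea of embedding theory; compare [5].

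### 4.1 Reduction to a linear map

Let $\mathcal Y=\{\arctan z_t:t\in\mathbb R\}$, with $\arctan$ applied pointwise, and define
$$W_hy=\int_{-\infty}^0e^{As}\big[h(\cdot,e^se_1)\,y(s)\big]\,ds.$$
This expression is linear in both $h$ and $y$.

For every $t_0$, system (4) has a bounded solution on $(-\infty,t_0]$ with $u(t)=z(t)$, $v(t)=e^{t-t_0}e_1$, and $w$ given by Duhamel's formula from $-\infty$. It satisfies $w(t_0)=W_h(\arctan z_{t_0})$. So the projection of the attractor to the third component contains $W_h\mathcal Y$. It suffices to prove that $\dim W_h\mathcal Y=\infty$ for a residual set of $h$.

We first check that
$$\dim(\mathcal Y,\|\cdot\|_1)=\infty,\tag{8}$$
where $\|\cdot\|_1$ is the history norm with $\lambda=1$. By (7) and Sobolev's inequality, $z$ is bounded in $L^{2+\sigma}(\Omega)$ for some $\sigma>0$. Let $a,a'$ be two values of $z$, and let $K\ge1$. Splitting $\Omega$ according to whether $\max\{|a|,|a'|\}\le K$ gives
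$$\|a-a'\|\le2K^2\|\arctan a-\arctan a'\|+CK^{-\sigma/2}.$$
Optimizing in $K$, we obtain
$$\|z_t-z_{t'}\|_1\le C\|\arctan z_t-\arctan z_{t'}\|_1^{\sigma/(4+\sigma)}.$$
Since $\delta_1(g)=\infty$ by Lemma 2, this proves (8).

By (7), every $y$ in the difference set $\mathcal Y-\mathcal Y$ satisfies
$$|y|\le\pi,\qquad\|y(s)\|_{H_0^1}\le C,\qquad\|y(s)-y(s')\|\le C|s-s'|^{1/2}.\tag{9}$$

### 4.2 Detecting a difference in many directions

We use the Turán–Nazarov inequality [6]. If $\varphi(s)=\sum_{j=1}^ka_je^{\lambda_js}$, $I$ is an interval and $E\subset I$ has positive measure, then
$$\sup_I|\varphi|\le e^{|I|\max_j|\operatorname{Re}\lambda_j|}\Big(\frac{C|I|}{|E|}\Big)^{k-1}\sup_E|\varphi|,$$
with an absolute constant $C$. For fixed distinct real $\lambda_j$, linear independence gives $\sup_{[-1,0]}|\varphi|\ge c\max|a_j|$. So, for $k\ge2$ and $\varphi\ne0$,
$$\big|\{s\in[-1,0]:|\varphi(s)|\le\eta\}\big|\le C\Big(\frac{\eta}{\max|a_j|}\Big)^{1/(k-1)},\tag{10}$$
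where $C$ now depends on the exponents.

Hopf's lemma gives $e_1\ge c\operatorname{dist}(\cdot,\partial\Omega)$. If $\xi\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, then $\xi/e_1$ extends continuously to $\overline\Omega$, and $\|\xi/e_1\|_\infty\le C\|\xi\|_{C^1}$.

**Lemma 4.** *For every $k$, there are finitely many open sets $V$ covering $\Omega$ with the following property. Each $V$ has a set $J$ of $k$ indices, with pairwise distinct eigenvalues, such that $|e_j|\ge ce_1$ on $V$ for all $j\in J$.*

*Proof.* Fix $x_0\in\overline\Omega$ and put $a_j=(e_j/e_1)(x_0)$. For $\xi\in C_c^\infty(\Omega\setminus\{x_0\})$, the eigenfunction expansion converges in every $D(A^n)$, and hence in $C^1(\overline\Omega)$. Therefore
$$\sum_ja_j\langle\xi,e_j\rangle=(\xi/e_1)(x_0)=0.$$
If only finitely many $a_j$ were nonzero, then $\sum a_je_j$ would be orthogonal to a dense subspace of $H$. This contradicts $a_1=1$.

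Eigenvalues have finite multiplicity, so we can choose $k$ indices with distinct eigenvalues and $a_j\ne0$. Continuity of $e_j/e_1$ and compactness of $\overline\Omega$ finish the proof. ∎

**Lemma 5.** *Fix integers $k\ge2$ and $n\ge0$. There are $B,\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and let $y\in\mathcal Y-\mathcal Y$ satisfy $\|y\|_1>\varepsilon$. Then there is a $k$-dimensional subspace $H_y\subset H$ such that, for every unit vector $\xi\in H_y$, some $h\in\mathcal F$ satisfies*
$$\|h\|_{C^n}\le1,\qquad\langle W_hy,\xi\rangle\ge\varepsilon^B.$$

*Proof.* All constants below are independent of $y$, $\xi$ and $\varepsilon$, and $\varepsilon$ is small.

*Step 1: localization.* Choose $s_0\le0$ with $e^{s_0}\|y(s_0)\|>\varepsilon$. By (9), $e^{s_0}\ge c\varepsilon$, and $\|y(s)\|\ge\varepsilon/2$ on $[s_0-c\varepsilon^2,s_0]$. Put $I=(s_0-1,s_0)$. One of the sets $V$ of Lemma 4 satisfies
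$$\iint_{V\times I}y^2\ge c\varepsilon^4.\tag{11}$$
Let $J$ be its index set, and put $H_y=\operatorname{span}\{e_j:j\in J\}$.

For a unit vector $\xi=\sum_{j\in J}\xi_je_j$, define
$$\psi(x,s)=\sum_{j\in J}\xi_je^{\mu_js}e_j(x).$$
Since the heat semigroup is self-adjoint,
$$\langle W_hy,\xi\rangle=\int_{-\infty}^0\int_\Omega h(x,e^se_1(x))\,\psi\,y\,dx\,ds.\tag{12}$$

*Step 2: the product $\psi y$ is not too small.* Let $\bar\mu$ be the largest eigenvalue used in Lemma 4. Suppose $x\in V$ is at distance at least $\varepsilon^5$ from $\partial\Omega$. The exponential sum $s\mapsto\psi(x,s_0+s)$ then has a coefficient of modulus at least $c\varepsilon^{\bar\mu+5}$.

Apply (10) with $\eta=\varepsilon^{\bar\mu+5k}$. The omitted boundary layer has measure $O(\varepsilon^5)$, so
$$\big|\{(x,s)\in V\times I:|\psi|\le\eta\}\big|\le C\varepsilon^5.$$
Let $\Psi$ equal $\psi y$ on $\Omega\times I$ and zero elsewhere in $\mathbb R^{N+1}$. By (11) and $|y|\le\pi$,
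$$\|\Psi\|_{L^2}^2\ge\eta^2(c\varepsilon^4-C\varepsilon^5)\ge\varepsilon^{2B_1}$$
for a constant $B_1$.

*Step 3: smoothing.* The function $\psi$ and its first derivatives are uniformly bounded for $s\le0$. So (9) shows that $|\Psi|\le C$ and
$$\|\Psi(\cdot+a)-\Psi\|_{L^2}\le C|a|^{1/2}\qquad(a\in\mathbb R^{N+1},\ |a|\le1).$$
Put $\ell=\varepsilon^{2B_1+1}$. Set $\Psi$ to zero within distance $2\ell$ of the boundary of $\Omega\times I$, mollify at scale $\ell$, and call the result $\phi$. Then $\phi$ is supported in $\Omega\times I$, at distance at least $\ell$ from its boundary, and
$$\|\phi\|_{C^n}\le C\ell^{-n},\qquad\|\phi-\Psi\|_{L^2}\le C\ell^{1/2}\le\tfrac12\|\Psi\|_{L^2}.$$
In particular, $\iint\phi\Psi\ge\frac12\varepsilon^{2B_1}$.

*Step 4: using the clock.* Define
$$h_0(x,v)=\phi\big(x,\log(v/e_1(x))\big)\qquad(x\in\Omega,\ v>0),$$
and $h_0=0$ elsewhere. This function is smooth, with compact support in $\{x\in\Omega,\ 0<v<e_1(x)\}$. So its periodization, still denoted $h_0$, lies in $\mathcal F$.

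On that support, $e_1\ge c\ell$ and $v\ge c\ell\varepsilon$. The chain rule gives $\|h_0\|_{C^n}\le\varepsilon^{-B_2}$ for a constant $B_2$. Since $h_0(x,e^se_1(x))=\phi(x,s)$, formula (12) gives
$$\langle W_{h_0}y,\xi\rangle=\iint\phi\Psi\ge\tfrac12\varepsilon^{2B_1}.$$
Take $h=\varepsilon^{B_2}h_0$ and $B=2B_1+B_2+1$. ∎

### 4.3 The generic system

For an integer $M\ge1$, let $O_M$ be the set of continuous $2R$-periodic functions $h$ with the following property: for some $0<\eta<1/M$, the set $W_h\mathcal Y$ contains $\lceil\eta^{-M}\rceil$ points at mutual distances greater than $\eta$.

Since $\|W_hy\|\le C\|h\|_\infty$ on $\mathcal Y$, the set $O_M$ is open in the uniform norm. If $h\in\bigcap_MO_M$, then $\dim W_h\mathcal Y=\infty$. It remains to prove that each $O_M\cap\mathcal F$ is dense in $\mathcal F$.

Fix $M$, $h_*\in\mathcal F$, an integer $n_0\ge0$ and $a>0$. We must find $h\in O_M\cap\mathcal F$ with $\|h-h_*\|_{C^{n_0}}<a$. Put
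$$n=n_0+N+2,\qquad k=4M+2,$$
and take $B$ from Lemma 5.

Let $(\varphi_j)_{j\in\mathbb Z^{N+1}}$ be the real orthonormal trigonometric basis on the period cube. Let $\gamma_j$ be independent standard Gaussian variables, and set
$$G=\sum_j\gamma_j(1+|j|)^{-n}\varphi_j.$$
The expected $C^{n_0}$-norms of the terms are summable. So the series converges in $C^{n_0}$ almost surely, and $\mathbb E\|G\|_{C^{n_0}}<\infty$.

Let $\Phi$ be a linear functional that is continuous in the uniform norm. For every $h\in\mathcal F$ with $\|h\|_{C^n}\le1$, Parseval's identity and the Cauchy–Schwarz inequality give
$$\operatorname{Var}\Phi(G)=\sum_j(1+|j|)^{-2n}\Phi(\varphi_j)^2\ge c\,\Phi(h)^2.\tag{13}$$

Let $y\in\mathcal Y-\mathcal Y$ satisfy $\|y\|_1>\varepsilon$. By Lemma 5 and (13), the orthogonal projection of $W_{h_*+\varepsilon G}\,y$ onto $H_y$ is a Gaussian vector with covariance at least $c\varepsilon^{2B+2}\,\mathrm{Id}$. Its density is therefore at most $C\varepsilon^{-(B+1)k}$, whatever its mean. With $\eta=\varepsilon^{2B+2}$, it follows that
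$$\mathbb P\big(\|W_{h_*+\varepsilon G}\,y\|\le\eta\big)\le C\eta^k\varepsilon^{-(B+1)k}=C\eta^{2M+1}.\tag{14}$$

The number $\eta^{-M}$ is a fixed power of $1/\varepsilon$. By (8), there are arbitrarily small $\varepsilon$ for which $\mathcal Y$ contains $\lceil\eta^{-M}\rceil$ points at mutual distances greater than $\varepsilon$. This is why the size of $B$ does not matter.

Apply (14) to all differences of these points. The union bound gives
$$\mathbb P(h_*+\varepsilon G\notin O_M)\le C\eta.$$
Markov's inequality gives $\mathbb P(\varepsilon\|G\|_{C^{n_0}}\ge a)\le C\varepsilon/a$. So for a sufficiently small such $\varepsilon$, some realization of $h_*+\varepsilon G$ lies in $O_M$ and is at $C^{n_0}$-distance less than $a$ from $h_*$.

Both conditions are open in $C^{n_0}$. Truncating the series for $G$ far enough out gives the required $h\in\mathcal F$. This proves density, and with it Theorem B. ∎

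## 5. Proof of Theorem C

**Part (a).** By Proposition 3, it suffices to prove $\delta_\lambda(g)\le\Gamma(k,r)$ for every $\lambda>0$. Fix $\alpha\in(0,1)$. Let $z^\pm$ be the bounded solutions of the heat equation forced by $g_\pm$, and put $\rho_\pm(t)=(1+\max\{\pm t,0\})^{-r}$.

On the whole line, $\|g-g_\pm\|\le C\rho_\pm$ and $\rho_\pm(t+s)\le(1+|s|)^r\rho_\pm(t)$. Duhamel's formula therefore gives
$$\|A^\alpha(z(t)-z^\pm(t))\|\le C\rho_\pm(t),\qquad\|z_t-z^\pm_t\|_\lambda\le C\rho_\pm(t).\tag{15}$$

The histories of $z^\pm$ lie in a Lipschitz image of $\mathbb T^k$. So the histories $z_t$ with $|t|\ge\varepsilon^{-1/r}$ are covered by $O(\varepsilon^{-k})$ sets of diameter $C\varepsilon$. By (7), the others are covered by $O(\varepsilon^{-1/r-1/\alpha})$ such sets. Letting $\alpha\uparrow1$ proves the case $k\ge1$.

If $k=0$, then $z^\pm$ are constant, and
$$z(t+h)-z(t)=(e^{-Ah}-1)(z(t)-z^\pm)+\int_t^{t+h}e^{-A(t+h-s)}(g(s)-g_\pm)\,ds.$$
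With (15), this gives $\|z_{t+h}-z_t\|_\lambda\le C(1+|t|)^{-r}h^\alpha$ for $0\le h\le1$. The number of sets needed for $|t|\le\varepsilon^{-1/r}$ is now at most
$$C\sum_{1\le j\le\varepsilon^{-1/r}+1}\Big(1+(j^{-r}/\varepsilon)^{1/\alpha}\Big)\le C\varepsilon^{-\max\{1/r,\,1/\alpha\}}\log(1/\varepsilon).$$
Again let $\alpha\uparrow1$.

**A construction for (b) and (c).** Write each integer $n\ge1$ in binary as $n=\sum_{j\ge0}n_j2^j$, and set
$$v_n=\sum_{j\ge0}\frac{n_j}{(j+1)\,\mu_{2k+1+j}}\,e_{2k+1+j}.$$
Then $\|Av_n\|\le C$. Distinct $n,n'\le M$ differ in a binary digit of index at most $\log_2M$, and Weyl's law gives $\mu_j\le Cj^2$. Hence
$$\|av_n-a'v_{n'}\|\ge c\min\{a,a'\}(\log M)^{-3}\qquad(a,a'>0).\tag{16}$$

Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[1/3,2/3]$. Choose rationally independent $\omega_1=1,\omega_2,\dots,\omega_k$. Put
$$Q(t)=\sum_{i=1}^k\big(\cos(\omega_it)\,e_{2i-1}+\sin(\omega_it)\,e_{2i}\big),$$
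with $Q=0$ if $k=0$, and
$$u_*(t)=Q(t)+\sum_{n\ge1}\rho(n+1)\chi(t-n)v_n.$$
Define
$$g=u_*'+Au_*-f(\cdot,u_*),\qquad g_\pm=Q'+AQ-f(\cdot,Q).$$

The functions $g_\pm$ are $k$-quasiperiodic. We have $g=g_\pm$ for $t\le1$, and $\|g(t)-g_\pm(t)\|\le C\rho(t)$ for $t\ge1$. So $g$ is of type $(k,\rho)$. Being continuous and asymptotic to $g_\pm$, it is uniformly continuous with precompact range, and so has compact hull.

Since $u_*$ is a bounded complete solution, $\mathcal A(f,g)\supset\overline{u_*(\mathbb R)}$. By (16), the $M$ points $u_*(n+\frac12)$, $1\le n\le M$, are $\varepsilon_M$-separated, where
$$\varepsilon_M=c\,\rho(M+1)(\log M)^{-3}.$$

**Part (c).** Take $k=0$. Since $\rho$ is monotone and is not $O(t^{-r})$ for any $r>0$,
$$\liminf_{M\to\infty}\frac{\log(1/\varepsilon_M)}{\log M}=0.$$
Hence $\dim\mathcal A(f,g)=\infty$.

**Part (b).** Take $\rho(t)=t^{-r}$, so that $\varepsilon_M=M^{-r+o(1)}$. The separated points give dimension at least $1/r$. The attractor contains a nonconstant continuous curve, so its dimension is also at least $1$. This settles $k=0$.

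For $k\ge1$, the attractor contains the closure of $Q((-\infty,0])$, which is a $k$-torus. Consider also the points $u_*(n+s)$, where $n\le M$ and $s$ runs over a grid of step $\varepsilon_M$ in $[1/3,2/3]$. These points are $c\varepsilon_M$-separated: for different $n$ this follows from (16), and for equal $n$ from the components along $e_1,e_2$. There are at least $cM/\varepsilon_M$ of them. So the dimension is at least $\max\{k,1+1/r\}$. ∎

**Sharpness of Theorem A.** Take $f=0$, $k\ge1$ and $\mu_1\ge\log2$ in the last example, and use the Fréchet metric of [1]. Condition (C) holds with $D=0$ and $\lambda=\mu_1$, so $q=1$. Conditions (L) and (T) hold for every $\vartheta<1$, with $\mathcal B$ a large ball of $D(A^\vartheta)$. With $\Sigma_0$ the hull of $g_\pm$, we have $d_0\le k$ and $p=1/r$. As $\vartheta\uparrow1$, estimate (2) gives $\max\{k,1+1/r\}$, which is exactly the dimension of this attractor.
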